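\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HF}{HF}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation and Remark}

\title[Divisors on a rational normal scroll]{On divisors lying on a rational normal scroll of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Betti table of a non-ACM divisor $X$ of a smooth rational normal scroll $S(a_1,\ldots,a_n)$. For $n=2$ and $a_2\ge 2a_1-1$, Lee and Park proved two decompositions of this table. We extend both to every $n$, under hypotheses that are necessary and sufficient, and obtain all graded Betti numbers of $X$ whenever $a_{i+1}\ge 2a_i-1$ for all $i$. We then show that for arbitrary scrolls the table is not determined by the $a_i$ and the class of $X$. For every prime $\ell$ and every $n\ge 11$, there is a divisor class on an $n$-dimensional scroll whose Betti tables in characteristics $\ell$ and $0$ differ.
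\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^r$ be a closed subscheme over an algebraically closed field $\Bbbk$, and let $R$ be the coordinate ring of $\P^r$. For a graded $R$-module $M$, put $\beta_{p,m}(M)=\dim\Tor^R_p(M,\Bbbk)_{p+m}$. The table $\beta(M)$ has this entry in column $p$ and row $m$. We write $\beta(M)[k]=\beta(M(-k))$ and $\beta(X)=\beta(I(X))$.

We consider effective divisors $X\equiv aH+bF$ of a smooth rational normal scroll
\[
S=S(a_1,\ldots,a_n)\subset\P^r,\qquad 1\le a_1\le\cdots\le a_n,\quad n\ge2,
\]
where $H$ is a hyperplane section and $F$ is a ruling. Nagel \cite{N} found $\beta(X)$ for arithmetically Cohen--Macaulay $X$. Park \cite{P} treated the range $a\ge1$, $b\le1$, and showed that over a fixed field $\beta(X)$ depends only on the class of a nondegenerate $X$. This leaves the following problem, posed for $n=2$ in \cite{LP}.

\medskip
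\noindent{\bf Problem ($\dagger$).} Suppose that either $a\ge1$ and $b\ge2$, or $a=0$ and $b>a_n$. Express $\beta(X)$ in terms of $a_1,\ldots,a_n,a,b$.
\medskip

Kustin, Polini and Ulrich \cite{KPU} filtered the module $I(X)/I(S)$ by Cohen--Macaulay modules. This gives its generators, its regularity, and a resolution that need not be minimal. Minimal resolutions were found on $S(1,1)$ by Giuffrida and Maggioni \cite{GM}, and on further surfaces by means of the next result.

\begin{theorem}[Theorems 3.1 and 3.2 in \cite{LP}]\label{thm:LP}
Let $n=2$ and $a_2\ge2a_1-1$. Put $\delta=\lceil (b-1)/a_2\rceil$ and $\epsilon=b-(\delta-1)a_2$.
\begin{enumerate}
\item $\beta(X)-\beta(S)$ is the sum of a shift of the table of $\bigoplus_mH^0(\cO_S(mH-\epsilon F))$ and the tables of $\delta-1$ explicit line bundles on $S(a_1)$.
\item If moreover $\epsilon\ge a_1+1$, then $\beta(X)-\beta(S)$ is the sum of the tables of $\delta+1$ explicit line bundles on rational normal curves.
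\end{enumerate}
\end{theorem}

We first give the sharp form of both statements in every dimension. For $\tau\in\N^n$, where $0\in\N$, put
\[
|\tau|=\sum\tau_i,\qquad \|\tau\|=\sum\tau_ia_i,\qquad \mu(\tau)=\min\{i:\tau_i>0\},\qquad\mu(0)=n.
\]
The summands will be the tables of modules $E(i,\epsilon)$ and $G(i,\epsilon)$ supported on $S(a_1,\ldots,a_i)$, which are defined in Section 2. These tables have two rows, and they are computed in Lemma \ref{lem:E} and Proposition \ref{prop:G}.

\begin{theorem}\label{thm:coarse}
The formula
\begin{equation}\label{eq:coarse}
\beta(X)=\beta(S)+\sum_{\|\tau\|\le b-2}\beta\big(G(\mu(\tau),b-\|\tau\|)\big)[a+|\tau|]
\end{equation}
holds for all $X$ as in $(\dagger)$ if and only if $a_{i+1}\ge2a_i-1$ for $1\le i<n$.
\end{theorem}

\begin{theorem}\label{thm:fine}
Let $S$ be arbitrary and let $X$ be as in $(\dagger)$. The formula
\begin{equation}\label{eq:fine}
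\beta(X)=\beta(S)+\sum_{\|\tau\|\le b-2}\ \sum_{i=1}^{\mu(\tau)}\beta\big(E(i,b-\|\tau\|)\big)[a+|\tau|]
\end{equation}
holds if and only if
\begin{equation}\label{eq:star}
(\N a_{i+1}+\cdots+\N a_n)\cap[\,b-a_i,\,b-2\,]=\emptyset\qquad\text{for }1\le i<n.
\end{equation}
\end{theorem}

Thus Problem ($\dagger$) is solved on every scroll with $a_{i+1}\ge2a_i-1$ for all $i$. For $n=2$, formula \eqref{eq:fine} is the one in Theorem \ref{thm:LP}(2), and \eqref{eq:star} says that $\epsilon\ge a_1+1$. So in that statement the hypothesis $a_2\ge2a_1-1$ can be dropped, while the condition on $\epsilon$ is necessary on every surface scroll.

These answers do not depend on $\Bbbk$, and one would like such an answer for all scrolls. Our last theorem shows that there is none.

\begin{theorem}\label{thm:char}
Let $\ell$ be a prime and let $n\ge11$. There are integers $b>d>c\ge1$ and $p,m$ with the following property. For every $a\ge0$, the number $\beta_{p,a+m}(X)$ of a divisor $X\equiv aH+bF$ of the $n$-dimensional scroll $S(d-c,d,\ldots,d)$ is strictly larger in characteristic $\ell$ than in characteristic $0$.
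\end{theorem}

Here $X$ may be a union of $b$ disjoint rulings or, for $a\ge1$, a smooth irreducible variety. Dependence on the characteristic was known for K3 carpets \cite{ES2}, which are double structures on surface scrolls. We derive Theorem \ref{thm:char} from Vakil's surfaces that do not lift to characteristic zero \cite{V}. We do not claim that $11$ is optimal, and we do not give a formula for all scrolls in characteristic zero.

\medskip
\noindent{\bf Organization of the paper.} Section 2 sets up the modules and filtrations. Theorems \ref{thm:coarse} and \ref{thm:fine} are proved in Section 3, and $\beta(G(i,\epsilon))$ is computed in Section 4. Section 5, which is independent of Sections 3 and 4, proves Theorem \ref{thm:char}.

\section{Preliminaries}

\begin{notation}\label{not}
(1) Let $P_d\subset\Bbbk[t]$ be the space of polynomials of degree at most $d$, with $P_d=0$ for $d<0$. Inside $\Bbbk[t,y_1,\ldots,y_n]$ put $V_i=y_iP_{a_i}$ and $V=\bigoplus V_i$. Then $R=\operatorname{Sym}V$ and
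\[
E_b:=\bigoplus_mH^0(\cO_S(mH-bF))=\bigoplus_{\gamma\in\N^n}y^\gamma P_{\|\gamma\|-b},\qquad\deg y^\gamma=|\gamma|.
\]

(2) There is an exact sequence $0\to I(S)\to I(X)\to E_b(-a)\to0$. The table of $I(S)$ lies in row $2$, and under ($\dagger$) the table of $E_b(-a)$ lies in rows $\ge2$. Connecting maps in $\Tor$ raise the row by one, so they vanish. As in \cite[Proposition 3.2]{P}, we get
\begin{equation}\label{eq:park}
\beta(X)=\beta(S)+\beta(E_b)[a].
\end{equation}

(3) A \emph{chain} of $M$ in row $m$ is an element of $\bigwedge V\otimes M_m$. Cycles and boundaries refer to the Koszul differential $\partial$. All our Koszul complexes are $\Z^n$-graded, with $y_i$ and $V_i$ in degree $\mathbf e_i$.

(4) On $\P^1$, the kernel $\mathcal M_i$ of $V_i\otimes\cO\to\cO(a_i)$ is $\cO(-1)^{a_i}$. The kernel of $\partial$ on $\bigwedge^pV_i\otimes P_c$ is $H^0((\bigwedge^p\mathcal M_i)(c))$, which is zero for $c<p$.
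\end{notation}

For $\gamma\ne0$ let $\operatorname{top}\gamma=\max\{i:\gamma_i>0\}$. For $2\le\epsilon\le a_i+1$ define
\[
E(i,\epsilon)=\bigoplus_{\operatorname{top}\gamma=i}y^\gamma P_{\|\gamma\|-\epsilon},\qquad
G(i,\epsilon)=\bigoplus_{\substack{\operatorname{top}\gamma\le i\\ a_{\operatorname{top}\gamma}\ge\epsilon-1}}y^\gamma P_{\|\gamma\|-\epsilon}.
\]
Here $V_1,\ldots,V_i$ act by multiplication and $V_{i+1},\ldots,V_n$ act by zero. For $\epsilon>a_i+1$ both modules are defined to be zero. Note that $G(i,\epsilon)$ has a filtration with factors $E(l,\epsilon)$, $l\le i$. Put
\[
A_i=\sum_{l\le i}a_l,\qquad B_i=\sum_{l>i}(a_l+1),\qquad x_+=\max\{x,0\}.
\]

\begin{lemma}\label{lem:E}
For $2\le\epsilon\le a_i+1$, the table of $E(i,\epsilon)$ lies in rows $1$ and $2$, and
\begin{align*}
\beta_{p,1}&=\sum_k(a_i-\epsilon+1-k)_+\binom{A_i}{k}\binom{B_i}{p-k},\\
\beta_{p-1,2}&=\sum_k(k-a_i+\epsilon-1)_+\binom{A_i}{k}\binom{B_i}{p-k}.
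\end{align*}
\end{lemma}

\begin{proof}
The module $E(i,\epsilon)(1)$ is the section module of $\cO(cF)$ on $S(a_1,\ldots,a_i)$, where $c=a_i-\epsilon$ satisfies $-1\le c<a_i$. Over $\operatorname{Sym}(V_1\oplus\cdots\oplus V_i)$ it is minimally resolved by the Eagon--Northcott type complex $\mathcal C^c$ \cite[\S1]{S}. The $k$-th term of this complex has $(c+1-k)\binom{A_i}k$ generators of degree $k$ if $k\le c$, and $(k-c)\binom{A_i}{k+1}$ generators of degree $k+1$ if $k>c$. Tensor it with the Koszul complex on the other $B_i$ variables.
\end{proof}

The next filtration is that of \cite[\S3]{KPU}, except that we cut at $b-1$ rather than $b$, as the integer $\delta$ of \cite{LP} suggests. If $\|\gamma\|\ge b-1$, write $y^\gamma=y_{i_1}y_{i_2}\cdots$ with $i_1\ge i_2\ge\cdots$. The \emph{head} of $\gamma$ is the shortest initial word $(i_1,\ldots,i_m)$ with $a_{i_1}+\cdots+a_{i_m}\ge b-1$. We record it as $(\tau,i)$, where $y^\tau=y_{i_1}\cdots y_{i_{m-1}}$ and $i=i_m$. The pairs that occur are those with
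\[
i\le\mu(\tau)\quad\text{and}\quad 2\le b-\|\tau\|\le a_i+1.
\]
List the heads by increasing length, and those of equal length in decreasing lexicographic order.

\begin{lemma}\label{lem:filt}
The sums of the spaces $y^\gamma P_{\|\gamma\|-b}$ with head in an initial segment of this list form a filtration of $E_b$ by submodules. The factor belonging to $(\tau,i)$ is $y^\tau E(i,b-\|\tau\|)$. Merging the steps with the same $\tau$ gives a filtration with factors $y^\tau G(\mu(\tau),b-\|\tau\|)$.
\end{lemma}

\begin{proof}
Multiplication by a variable weakly increases each of $i_1,i_2,\ldots$, so it keeps the head or moves it earlier. The monomials with head $(\tau,i)$ are the $y^\tau y^\gamma$ with $\operatorname{top}\gamma=i$. Finally, heads with the same $\tau$ are consecutive in the list.
\end{proof}

\section{Decomposition theorems for $\beta(X)$}

Betti numbers are subadditive in short exact sequences. By \eqref{eq:park} and Lemma \ref{lem:filt}, each of \eqref{eq:coarse} and \eqref{eq:fine} therefore holds exactly when $\beta$ is additive at every step of the corresponding filtration. Both proofs rest on the following proposition.

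\begin{proposition}\label{prop:lift}
{\rm(1)} Let $E'\subset E''$ be a step of either filtration, belonging to $\tau$, and let $m=|\tau|+1$. Then $\beta(E'')=\beta(E')+\beta(E''/E')$ if and only if every cycle of $E''/E'$ in row $m$ lifts to a cycle of $E''$.

{\rm(2)} Such a cycle lifts to a cycle if it lifts to a chain $f$ such that each monomial in $\partial f$ is divisible by some $y^{\tau'}$ with $|\tau'|=m-1$ and $\|\tau'\|\ge b-1$.

{\rm(3)} Let $i<n$ and $p=a_{i+1}+1$. Suppose that $\sum_{k=0}^qf_k\,y_i^{q-k}y_{i+1}^k$ is a cycle of $\Bbbk[t,y]$, where $f_k\in\bigwedge^kV_i\otimes\bigwedge^{p-k}V_{i+1}\otimes P_{c_k}$ and $c_k+k\le a_{i+1}$ for all $k$. Then every $f_k$ is zero.
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:E}, the table of $E'$ lies in rows $\le m+1$, and that of $E''/E'$ lies in rows $m$ and $m+1$. So the connecting map can be nonzero only on row $m$, where $E''/E'$ has no boundaries.

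(2) Let $E^\circ\subset E'$ be the submodule given by the heads of length less than $m$. Its table lies in rows $\le m$. Since $\partial f$ is a cycle of $E^\circ$ in row $m+1$, it equals $\partial f'$ for a chain $f'$ of $E^\circ$. Then $f-f'$ is the required lift.

(3) Otherwise take the largest $k$ with $f_k\ne0$. The coefficient of $y_i^{q-k}y_{i+1}^{k+1}$ in the boundary shows that $f_k$ is a cycle with respect to $V_{i+1}$. Since $c_k<p-k$, this contradicts \ref{not}(4).
\end{proof}

Below, $\omega$ denotes a generator of $\bigwedge^{a_{i+1}+1}V_{i+1}$.

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
Assume the inequalities, fix $\tau$, and put $i=\mu(\tau)$. The factor belonging to $\tau$ is zero in degree $m=|\tau|+1$ unless $\|\tau\|\ge b-a_i$, so assume this. Lift a cycle in row $m$ to the chain given by the same expression. Its boundary involves only multiples of $y^\tau y_l$ with $l>i$. If $i=n$, there are none. If $i<n$, then $\tau_i>0$, and $\tau'=\tau-\mathbf e_i+\mathbf e_l$ satisfies
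\[
\|\tau'\|\ge b-2a_i+a_{i+1}\ge b-1 .
\]
Proposition \ref{prop:lift}(1) and (2) now give \eqref{eq:coarse}.

Conversely, suppose that $a_{i+1}\le2a_i-2$, so that $a_i\ge2$. Take $a=1$, $b=2a_i$ and $\tau=\mathbf e_i$. Then $\omega\otimes y_i^2$ is a nonzero cycle of the factor belonging to $\tau$. A $\Z^n$-homogeneous lift would have the form in Proposition \ref{prop:lift}(3), with $q=2$ and $c_k=k(a_{i+1}-a_i)$. Since $c_k+k\le2(a_{i+1}-a_i+1)\le a_{i+1}$, no lift exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
Assume \eqref{eq:star} and fix a head $(\tau,i)$. Put $\gamma=\tau+\mathbf e_i$ and $c=\|\gamma\|-b$. We may assume $c\ge0$. The cycles of the factor in row $|\gamma|$ are spanned by the elements
\[
y^\gamma\, g\wedge x_1\wedge\cdots\wedge x_h,
\]
where $g\in\bigwedge(V_1\oplus\cdots\oplus V_i)\otimes P_c$ is a cycle and each $x_j$ is a monomial $y_lt^u\in V_l$ with $l>i$. If $h=0$, this is already a cycle of $E_b$.

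For $x=y_lt^u$ write $u=u'+u''$ with $0\le u'\le a_i$ and $0\le u''\le a_l-a_i$. Then
\[
\widehat x=x\otimes1-y_it^{u'}\otimes t^{u''}y_l/y_i
\]
is a cycle of $\Bbbk[t,y,y_i^{-1}]$, and hence so is $y^\gamma g\wedge\widehat x_1\wedge\cdots\wedge\widehat x_h$. Let $f$ be the sum of its terms with nonnegative exponent of $y_i$. The bound on $u''$ makes $f$ a chain of $E_b$. All its monomials in $y$ other than $y^\gamma$ have earlier heads, so $f$ lifts the given cycle.

The boundary of the discarded terms contains no positive power of $y_i$, so the same holds for $\partial f$. Each monomial of $\partial f$ is thus divisible by one obtained from $y^\gamma$ by replacing every factor $y_i$ by a variable of larger index. Deleting one of these new variables leaves a monomial $y^{\tau'}$ in $y_{i+1},\ldots,y_n$ with $|\tau'|=|\tau|$ and $\|\tau'\|\ge\|\tau\|\ge b-a_i$. By \eqref{eq:star} we have $\|\tau'\|\ge b-1$, and Proposition \ref{prop:lift}(2) applies.

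Conversely, suppose that $\tau$ is supported on $\{i+1,\ldots,n\}$ and that $\epsilon=b-\|\tau\|$ lies in $[2,a_i]$. Then $(\tau,i+1)$ and $(\tau,i)$ are consecutive heads, and $\omega\otimes y^\tau y_i$ is a nonzero cycle of the factor belonging to $(\tau,i)$. Suppose that it has a homogeneous lift. Reduce the lift modulo the heads before $(\tau,i+1)$ and divide by $y^\tau$. We obtain a nonzero cycle as in Proposition \ref{prop:lift}(3), with $q=1$, $c_0=a_i-\epsilon$ and $c_1=a_{i+1}-\epsilon$. This is impossible.
\end{proof}

\section{The graded Betti numbers of the module $G(i,\epsilon)$}

Fix $\epsilon\ge2$. To a nonempty unordered list of integer intervals $[e,f]$ with $e<f$ we attach a number $\lambda$ by the following rules.

\begin{enumerate}
\item[(a)] If some left endpoint is negative, then $\lambda=0$.
\item[(b)] If $[e,f]$ and $[e',f']$ meet, then
\begin{multline*}
\lambda([e,f],[e',f'],\ldots)\\
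=\sum_{k\ge0}\binom{f-e'}{e-k}\binom{f'-e}{e'-k}\,\lambda([k,\,k+f-e+f'-e'],\ldots).
\end{multline*}
\item[(c)] If $0\le e_1<f_1<e_2<f_2<\cdots$, then
\[
\lambda=\sum_j\Big(e_j-\epsilon+1-\sum_{l<j}(f_l-e_l)\Big)_+\binom{f_j-1}{e_j}\prod_{l<j}\binom{f_l-1}{e_l-1}\prod_{l>j}\binom{f_l}{e_l}.
\]
\end{enumerate}
Rule (b) shortens the list, so the computation terminates. The proof below shows that the result does not depend on the choices made.

\begin{proposition}\label{prop:G}
The table of $G(i,\epsilon)$ lies in rows $1$ and $2$, and
\begin{align*}
\beta_{p,1}&=\sum_{0\ne\alpha\in\N^i}\binom{B_i}{p+1-|\alpha|}\,\lambda\big([a_l+1-\alpha_l,\,a_l+1]:\alpha_l>0\big),\\
\beta_{p-1,2}&=\beta_{p,1}+\sum_{\substack{l\le i\\ a_l\ge\epsilon-1}}\left(A_l\binom{r-l}{p-1}-(a_l-\epsilon+1)\binom{r+1-l}{p}\right).
\end{align*}
\end{proposition}

\begin{example}
On $S(2,3)$, the first row of $G(2,2)=E_2$ is $3,9,6$, in agreement with \cite[\S5]{LP}. On the threefold $S(2,3,5)\subset\P^{12}$, the rows of $G(3,3)=E_3$ are
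\[
4,26,60,20\quad\text{and}\quad 2,32,190,810,1752,2352,2124,1320,560,156,26,2 .
\]
\end{example}

The proof uses Hermite reciprocity and direct images of line bundles under the addition of divisors on $\P^1$, as in the construction of supernatural bundles in \cite{ES1}.

\begin{proof}[Proof of Proposition \ref{prop:G}]
The filtration by the $E(l,\epsilon)$ shows that there are two rows. Hence $\beta_{p,1}-\beta_{p-1,2}$ is an Euler characteristic, additive along this filtration. The second formula follows from Lemma \ref{lem:E} and $A_l+B_l=r+1-l$.

For the first formula we may assume $i=n$, since the other variables only contribute a Koszul factor. Let $\mathcal E=\bigoplus\cO(a_l)$ on $\P^1$. The sequence
\[
0\to\textstyle\bigwedge^{p+1}\big(\bigoplus\mathcal M_l\big)\to\bigwedge^{p+1}V\otimes\cO\to\bigwedge^pV\otimes\mathcal E\to\bigwedge^{p-1}V\otimes S^2\mathcal E
\]
is exact. So the cycles in row $1$ of multidegree $\alpha$, with $|\alpha|=p+1$, form $H^0(\mathcal Q_\alpha(-\epsilon))$, where
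\[
\mathcal Q_\alpha=\Big(\textstyle\bigotimes_l\bigwedge^{\alpha_l}V_l\otimes\cO\Big)\Big/\bigotimes_l\bigwedge^{\alpha_l}\mathcal M_l .
\]

Given any list $[e_l,f_l]$, put $\alpha_l=f_l-e_l$. Let $\pi:\prod\P^{\alpha_l}\to\P^{|\alpha|}$ be the addition of effective divisors, a finite flat map, and put $\mathcal F=\pi_*\cO(e_1,e_2,\ldots)$. The equation of the universal divisor gives a map on $\P^1$,
\[
H^0(\mathcal F(-1))\otimes\cO(-|\alpha|)\longrightarrow H^0(\mathcal F)\otimes\cO .
\]
Let $\mathcal Q$ be its cokernel, and define $\lambda=h^0(\mathcal Q(-\epsilon))$. This number is additive in $\mathcal F$.

Division by the Vandermonde determinant identifies $\bigwedge^{\alpha_l}P_{f_l-1}$ with $H^0(\P^{\alpha_l},\cO(e_l))$. The exterior power of the subspace vanishing at a point $x$ corresponds to the sections vanishing on all divisors through $x$. Hence $\mathcal Q=\mathcal Q_\alpha$ when $f_l=a_l+1$. It remains to verify the three rules, of which (a) is clear.

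For (b), put $\alpha=f-e$ and $\alpha'=f'-e'$, and first push $\cO(e,e')$ forward to $\P^{\alpha+\alpha'}$. Since the intervals meet, the K\"unneth formula shows that no twist has intermediate cohomology. By Horrocks' criterion the direct image is $\bigoplus\cO(k)^{m_k}$. Its twist by $-f$ is acyclic, so $f-\alpha-\alpha'\le k<f$ for every summand. In this range the $m_k$ are determined by the Hilbert polynomial. They are the coefficients in (b) by the Pfaff--Saalsch\"utz identity \cite[(5.28)]{GKP}
\[
\binom{x+f}{\alpha}\binom{x+f'}{\alpha'}=\sum_k\binom{f-e'}{e-k}\binom{f'-e}{e'-k}\binom{x+k+\alpha+\alpha'}{\alpha+\alpha'} .
\]

For (c), use the notation $V_l,\mathcal M_l$ with $a_l=f_l-1$. Filter $\mathcal Q$ with factors
\[
\bigotimes_{l<j}{\textstyle\bigwedge^{\alpha_l}}\mathcal M_l\ \otimes\ \big({\textstyle\bigwedge^{\alpha_j-1}}\mathcal M_j\big)(a_j)\ \otimes\ \bigotimes_{l>j}{\textstyle\bigwedge^{\alpha_l}}V_l ,
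\]
where $j=1$ gives the top quotient. The $j$-th factor is a sum of line bundles of degree $e_j-\sum_{l<j}\alpha_l$. These degrees increase with $j$, so the filtration splits. Counting sections gives (c).
\end{proof}

\section{Dependence on the characteristic}

Fix $N\ge2$ and $k,j\ge1$. Let $Y=(Y_1,\ldots,Y_N)$ consist of generic polynomials in $t$ of degree at most $k$, and let $\Lambda$ be the polynomial ring over $\Z$ in their coefficients. The substitution $y\mapsto Y(t)$ gives an exact sequence of graded $\Lambda$-modules
\[
0\longrightarrow\mathcal K\longrightarrow\Lambda[y_1,\ldots,y_N]_j\longrightarrow\Lambda[t]_{\le jk}\longrightarrow M\longrightarrow0 .
\]
Thus $\mathcal K$ consists of the equations of degree $j$ of the universal rational curve. Put $\Delta=\prod_{i=2}^N\Res(Y_1,Y_i)$, where the resultants are those of binary forms of degree $k$. Throughout this section $\Bbbk=\overline{\mathbb F}_\ell$.

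\begin{proposition}\label{prop:torsion}
For every prime $\ell$ and every $N\ge10$, there are $k$ and $j$ such that $M[1/\Delta]$ has nonzero $\ell$-torsion.
\end{proposition}

\begin{proposition}\label{prop:transfer}
Suppose that $M[1/\Delta]$ has nonzero $\ell$-torsion, and put $m=j+1$. Then there are $d>c\ge1$ and $p$ such that, on the scroll $S(d-c,d,\ldots,d)$ of dimension $N+1$, the number $\beta_{p,m}(E_{md-c})$ is larger in characteristic $\ell$ than in characteristic $0$.
\end{proposition}

Since $md-c>d$, these two propositions and \eqref{eq:park} prove Theorem \ref{thm:char}. The second needs an interpolation lemma. The statistic in its proof was suggested by the Greene-type invariants of the box-ball system \cite{LLPS}.

\begin{lemma}\label{lem:interp}
Let $c\ge0$, $m\ge1$ and $q=c+mk+1$. Let $K=\Bbbk(z_0,\ldots,z_q)$ be a rational function field. Let $\mathcal W$ be the $K$-space of forms in $N$-tuples of variables $u_1,\ldots,u_q,y$ that are linear in each $u_l$ and of degree $m$ in $y$. Suppose that $g\in\mathcal W$ satisfies:
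\begin{enumerate}
\item[(i)] $g(Y(z_1),\ldots,Y(z_q);Y(z_0))=0$;
\item[(ii)] for each $A\subset\{1,\ldots,q\}$ with $|A|>c$, substituting $u_l=Y(z_l)$ for $l\in A$ turns $g$ into a multiple of $\Delta^m$.
\end{enumerate}
Then there is $f\in\mathcal W[t]$ of degree at most $c$ in $t$ such that $f(z_0)=g$ and $f(z_l)|_{y=u_l}=0$ for $1\le l\le q$.
\end{lemma}

\begin{proof}
Translate $t$ so that $z_0=0$. The other $z_l$ remain algebraically independent. Let $\mathcal Z\subset\mathcal W\otimes\cO_{\P^1}$ be the subsheaf defined by the conditions $f(z_l)|_{y=u_l}=0$. Counting conditions gives
\begin{equation}\label{eq:degZ}
\deg\mathcal Z\ge-qN^{q-1}\binom{N+m}{m+1}.
\end{equation}
We will split $\mathcal Z$ explicitly. The monomials of $\mathcal W$ are indexed by pairs $(w,\gamma)$, where $w\in\{1,\ldots,N\}^q$ and $\gamma\in\N^N$ with $|\gamma|=m$.

\smallskip
\emph{Step 1: the degrees.} For an integer $\theta\ge1$ put $\nu_i(\theta)=\lceil(\theta-i)/N\rceil$ for $1\le i\le N$. For a word $w$ of any length, let $L_w(\theta)$ be the largest size of a set $A$ of positions that admits a weakly increasing sequence $(\theta_l)_{l\in A}$ in $[1,\theta]$ with $\theta_l\equiv w_l\pmod N$. Put
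\[
\delta(w,\gamma)=\min_{\theta\ge1}\big(\gamma\cdot\nu(\theta)-L_w(\theta)\big).
\]
We claim that, summing over all $\gamma$ and all words of length $q$,
\begin{equation}\label{eq:sum}
\sum\delta(w,\gamma)\le-qN^{q-1}\binom{N+m}{m+1}.
\end{equation}
For the empty word $\delta=0$, and appending a letter never increases $\delta$. By induction on the length, it suffices to find, for each $w$ and each $\alpha\in\N^N$ with $|\alpha|=m+1$, an $i$ with $\alpha_i>0$ and $\delta(wi,\alpha-\mathbf e_i)<\delta(w,\alpha-\mathbf e_i)$.

Put $\Phi(\theta)=\alpha\cdot\nu(\theta)-L_w(\theta)$. The function $\Phi(\theta)-\theta/N$ tends to infinity. Let $\theta^*$ minimize it, and take $i\equiv\theta^*\pmod N$. Then $\alpha_i>0$, since otherwise $\theta^*+1$ would give a smaller value. For every $\theta$,
\[
\Phi(\theta)-\nu_i(\theta)>\Phi(\theta)-\frac{\theta-i}N-1\ge\Phi(\theta^*)-\nu_i(\theta^*)-1 .
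\]
So $\theta^*$ computes $\delta(w,\alpha-\mathbf e_i)$. Since $L_{wi}(\theta^*)=L_w(\theta^*)+1$, the claim follows.

\smallskip
\emph{Step 2: the maps.} Fix $(w,\gamma)$, and choose $\theta$, $A$ and $(\theta_l)$ that attain $\delta(w,\gamma)$. Put
\[
\kappa=\max\{\nu_i(\theta):\gamma_i>0\},\qquad v=m\kappa-\gamma\cdot\nu(\theta).
\]
The $\nu_i(\theta)$ differ by at most one, so $0\le v<m$. Consider the generic polynomials of degree $\kappa$ and the monomial
\[
Y'_i(t)=\sum_{e=0}^\kappa\eta_{i+Ne}\,t^{\kappa-e},\qquad
\eta^*=\prod_{l\in A}\eta_{\theta_l}\cdot\prod_i\eta_{i+N\nu_i(\theta)}^{\gamma_i}.
\]
In an element of $\mathcal W$ substitute $u_l=Y'(z_l)$ for $l\in A$, $u_l=\mathbf e_{w_l}$ for $l\notin A$, and $y=Y'(t)$. Taking the coefficient of $\eta^*$ defines a map $\mathcal W\otimes\cO\to\cO(m\kappa)$.

The last $m$ factors of $\eta^*$ have the largest indices, so they carry the smallest powers of $t$. Their exponents add up to $v$. Hence the map is divisible by $t^v$. On $\mathcal Z$ it also vanishes at $z_l$ for each $l\in A$. Dividing by $t^v\prod_{l\in A}(t-z_l)$ gives
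\[
\psi_{w,\gamma}:\mathcal Z\longrightarrow\cO(m\kappa-v-|A|)=\cO(\delta(w,\gamma)).
\]
On the fibre $\mathcal Z|_0=\mathcal W$ this map is, up to a nonzero scalar, the coefficient of $\eta^*t^v$.

\smallskip
\emph{Step 3: the splitting.} We show that these coefficient functionals form a basis of $\mathcal W^*$. Their matrix has entries in $\Bbbk[z_1,\ldots,z_q]$. Put $\omega_l=q+1-l$, specialize $z_l=\zeta^{N\omega_l}$, and multiply the column of $(w',\gamma')$ by $\zeta^{-\sum\omega_lw'_l}$.

A term in the row of $(w,\gamma)$ arises by assigning a factor $\eta_{\theta'_l}$ of $\eta^*$ to each $l\in A$, and the other $m$ factors to $y$. Its exponent of $\zeta$ is a constant of the row minus $\sum_{l\in A}\omega_l\theta'_l$. By the rearrangement inequality, this is largest only for $\theta'_l=\theta_l$. That term lies in the column of $(w,\gamma)$. Its coefficient is $1$, because only one variable of each $Y'_i$ is assigned to $y$. So the determinant is nonzero.

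Thus $(\psi_{w,\gamma}):\mathcal Z\to\bigoplus\cO(\delta(w,\gamma))$ is an injective map of bundles of equal rank. By \eqref{eq:degZ} and \eqref{eq:sum} it is an isomorphism.

\smallskip
\emph{Step 4: conclusion.} It now suffices to show that $\psi_{w,\gamma}|_0$ kills $g$ whenever $\delta(w,\gamma)+c<0$. In that case $q\ge|A|>c+m\kappa-v\ge c$. Hence $\kappa\le k$, and (ii) applies to $A$.

If $\kappa<k$, then $\Delta(Y')=0$ and we are done. If $\kappa=k$ and $v=0$, then $|A|=q$ and we use (i). If $\kappa=k$ and $v>0$, then $\eta^*$ has degree exactly $m-v$ in the constant terms $Y'_i(0)$. Since $\Delta^m\in(Y'_1(0),\ldots,Y'_N(0))^m$, the coefficient of $\eta^*$ vanishes by (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Index the summands of the scroll by $0,\ldots,N$, with $y_0$ belonging to the degree $d-c$. For $b=md-c$ the module $E_b$ starts in degree $m$, and
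\[
(E_b)_m=P_c\cdot\Bbbk[y]_m\ \oplus\ y_0\,\Bbbk[y]_j,\qquad y=(y_1,\ldots,y_N).
\]
So $\beta_{p,m}(E_b)$ is the dimension of the space of cycles, which is the kernel of an integer matrix. It suffices to find a cycle over $\Bbbk$ outside the span of the reductions of integral cycles.

Antisymmetrization embeds $\bigwedge^pV$ in $V^{\otimes p}$. It turns a chain into a polynomial in $(t,y_0,y)$ and in $p$ copies $(z_l,u_{l,0},u_l)$ of these variables. The chain is a cycle exactly when this polynomial vanishes at $(t,y_0,y)=(z_l,u_{l,0},u_l)$ for each $l$. The part of degree one in $y_0,u_{1,0},\ldots,u_{p,0}$ has the form
\begin{equation}\label{eq:shape}
y_0f_0-\sum_{l=1}^pu_{l,0}f_l(t).
\end{equation}
Here $f_0$ has degree $j$ in $y$ and does not involve $t$. Each $f_l$ has degree $m$ in $y$ and degree at most $c$ in $t$, and does not involve $u_l$. For this part the cycle conditions are
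\begin{equation}\label{eq:cond}
f_l(z_l)=f_0|_{u_l=y},\qquad f_l(z_{l'})|_{y=u_{l'}}=0\quad(l'\ne l).
\end{equation}
For a chain $\xi$ put $\rho(\xi)=f_0(Y(z_1),\ldots,Y(z_p);y)$. We will take $p=c+mk+2$.

\smallskip
\emph{Step 1: an integral cycle $\xi$ has $\rho(\xi)\in\mathcal K[z_1,\ldots,z_p]$.} Substitute $u_{l'}=Y(z_{l'})$ and $y=Y(t)$ in $f_l$. The result has degree at most $c+mk=p-2$ in $t$, and it has $p-1$ roots by \eqref{eq:cond}. So it is zero. By \eqref{eq:cond} again, $\rho(\xi)|_{y=Y(t)}$ vanishes at every $z_l$. Its degree in $t$ is at most $jk<p$, so it is zero too.

\smallskip
\emph{Step 2: an equation that does not lift.} By hypothesis there are $\varphi\in\Lambda[t]_{\le jk}$ and $\widetilde Q\in\Lambda[y]_j$, homogeneous in the coefficients of $Y$, such that $\ell\varphi=\widetilde Q(Y(t))$ and $\Delta^e\varphi\ne0$ in $M$ for all $e$. Let $Q$ be the reduction of $\widetilde Q$ modulo $\ell$. Then $Q(Y(t))=0$, and
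\begin{equation}\label{eq:nolift}
\Delta^eQ\notin\mathcal K\otimes\Bbbk\qquad\text{for all }e\ge0 .
\end{equation}
Indeed, $\Delta^e\widetilde Q-\ell Q'\in\mathcal K$ would give $\Delta^e\varphi=Q'(Y(t))$.

\smallskip
\emph{Step 3: multilinear forms.} Call a form of degree $h$ in $\Lambda\otimes\Bbbk$ \emph{representable} if it is the value at $(Y(z_1),\ldots,Y(z_h))$ of a multilinear form over $\Bbbk(z_1,\ldots,z_h)$. Products of representable forms are representable, using disjoint sets of points.

Consider the matrix with rows $\big(z_l^eY_1(z_l),\,z_l^eY_i(z_l)\big)_e$. It is a Vandermonde matrix times a Sylvester matrix. For $2k$ points and $0\le e<k$, its determinant represents $\Res(Y_1,Y_i)$ up to a nonzero scalar.

For $2k+1$ points and $0\le e\le k$, its generic kernel is spanned by $(Y_i,-Y_1)$. So the vector of signed maximal minors is $(Y_i,-Y_1)$ times a nonzero form of degree $2k$. This form vanishes where the irreducible polynomial $\Res(Y_1,Y_i)$ does, so it is a scalar multiple of it. It follows that $\Delta$ is representable, and so is $\Delta\eta$ for each coefficient $\eta$ of $Y$. Hence the coefficients of $\Delta^eQ$, as a form in $y$, are representable when $e$ is the degree of $Q$ in the coefficients of $Y$.

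\smallskip
\emph{Step 4: the cycle.} Let $f_0$ be the product of a form representing $\Delta^eQ$ and of $mk+m+1$ forms representing $\Delta$, on disjoint blocks of points. Let $p$ be the total number of points and put $c=p-mk-2\ge1$. Then
\[
f_0(Y(z_1),\ldots,Y(z_p);y)=\Delta^{e'}Q,\qquad e'=e+mk+m+1 .
\]
Apply Lemma \ref{lem:interp} to $g=f_0|_{u_l=y}$, with $z_l$ in the role of $z_0$. Condition (i) holds because $Q(Y(t))=0$. Condition (ii) holds because a set of more than $c$ points omits at most $mk+1$ of the $p$ points, and so contains $m$ whole blocks representing $\Delta$. We obtain $f_1,\ldots,f_p$ over $\Bbbk(z_1,\ldots,z_p)$ satisfying \eqref{eq:cond}.

Multiply \eqref{eq:shape} by a symmetric common denominator $D(z)$ and by $z_2z_3^2\cdots z_p^{p-1}$, and antisymmetrize in the $p$ points. For large $d$ the result has degree at most $d-c$ in each $z_l$. It is therefore a cycle $\xi$ over $\Bbbk$, and
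\[
\rho(\xi)=D(z)\prod_{l<l'}(z_{l'}-z_l)\cdot\Delta^{e'}Q .
\]
By Step 1 and \eqref{eq:nolift}, $\xi$ is not in the span of the reductions of integral cycles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torsion}]
Vakil's theorem \cite[Theorem 1.1]{V} says that every singularity of finite type over $\Z$ occurs, up to smooth morphisms, on the Hilbert scheme of nonsingular surfaces in $\P^5$. Applied to $\operatorname{Spec}\mathbb F_\ell$, it gives a smooth connected surface $\Sigma\subset\P^5_\Bbbk$ such that $\ell=0$ in the local ring of $\operatorname{Hilb}(\P^5_\Z)$ at $\Sigma$. We encode $\Sigma$ in a finite set, and then in a rational curve.

\smallskip
\emph{Step 1: a finite set.} Let $\chi$ be the Hilbert polynomial of $\Sigma$, and let $e$ be at least its Gotzmann number. Then $I(\Sigma)$ is $e$-regular \cite{Go}. Let $\Gamma\subset\Sigma$ be a smooth connected hypersurface section of degree so large that $H^0(\cO_\Sigma(q))=H^0(\cO_\Gamma(q))$ for $q=e,e+1$.

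Take $h\gg0$ and put $j=2h$. Choose a reduced divisor $Z=\{x_1,\ldots,x_s\}$ on $\Gamma$ with $\omega_\Gamma(Z)\cong\cO_\Gamma(j)$. Thus $s=2h\deg\Gamma-\deg\omega_\Gamma$. Fix coordinate vectors $x_i\in\Bbbk^6$.

By Riemann--Roch and Serre duality, the images of $H^0(\cO_\Gamma(q))$ and $H^0(\cO_\Gamma(j-q))$ in $\Bbbk^s$ have dimensions adding up to $s$. For $q\in\{0,e,e+1,h\}$ all these sections come from forms on $\P^5$. So the Hilbert function of $Z$ satisfies
\begin{equation}\label{eq:HF}
\HF_Z(q)+\HF_Z(j-q)=s\qquad\text{for }q\in\{0,e,e+1,h\}.
\end{equation}
Since $h\gg0$, we also have $I(Z)_q=I(\Sigma)_q$ for $q=e,e+1$. By the residue theorem there are nonzero $c_i\in\Bbbk$ with $\sum c_i\Theta(x_i)=0$ for every form $\Theta$ of degree $j$.

\smallskip
\emph{Step 2: a rational curve.} Choose general $t_1,\ldots,t_s\in\Bbbk$. Put
\[
\Pi=\prod(t-t_i),\qquad\sigma=7\deg\Gamma,\qquad k=s+\sigma.
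\]
Let $U_0\subset P_{s-1}$ be spanned by the six polynomials whose values at each $t_i$ are the coordinates of $x_i$. Put
\[
U_1=\langle1,t,t^{\sigma-1},t^\sigma\rangle,\qquad U=U_0+\Pi U_1\subset P_k .
\]
Note that $U_1^i=P_{i\sigma}$ for $i\ge\sigma$. We claim that
\begin{equation}\label{eq:contain}
U^q\supset\Pi P_{qk-s}\qquad\text{for }q=h\text{ and }q=j .
\end{equation}
Filter the right side by the subspaces $\Pi^iP_{qk-is}$ for $1\le i\le q$. The last of these is $(\Pi U_1)^q$. So it suffices to show, for $1\le i<q$, that evaluation at $t_1,\ldots,t_s$ maps $U_1^iU_0^{q-i}$ onto $\Bbbk^s$.

For $i\ge h/3$ this holds because $U_1^i\supset P_{s-1}$ and some element of $U_0$ vanishes at no $t_l$. For $i<h/3$, divide $Z$ into four parts of at most $\lceil s/4\rceil$ points each. Each part imposes independent conditions on forms of degree $q-i>2h/3$, by Riemann--Roch on $\Gamma$. The image of $U_0$ in $\Bbbk^s$ does not depend on the $t_l$. Specialize the $t_l$ to be constant on each part, with four general values. Then the image of $U_1\subset U_1^i$ contains the four indicator vectors, which gives surjectivity. Hence surjectivity holds for general $t_l$, and \eqref{eq:contain} follows.

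By \eqref{eq:HF} and \eqref{eq:contain}, $U^h$ has codimension $s/2$ in $P_{hk}$. Likewise $U^j$ is the kernel of the functional $\phi_0(f)=\sum c_if(t_i)$ on $P_{jk}$. Moreover $\dim U\le10$, and $U$ has no base point on $\P^1$. So a general $N$-tuple $Y^0$ of elements of $U$ spans $U$ and has $\Delta(Y^0)\ne0$. The fibre of $M$ at $Y^0$ has dimension one.

\smallskip
\emph{Step 3: if there is no torsion, then $Z$ lifts.} Suppose that $M[1/\Delta]$ has no $\ell$-torsion. Tensor $M$ with the Witt ring of $\Bbbk$ and localize at $Y^0$. The resulting module is nonzero and has no $\ell$-torsion, so a minimal prime of its support does not contain $\ell$. Dominating the corresponding local domain, we obtain:
\begin{itemize}
\item a valuation ring $\mathfrak o$ of an algebraically closed field $\Omega$ of characteristic zero, whose residue field contains $\Bbbk$;
\item a lift $\widetilde Y$ of $Y^0$ to $\mathfrak o$;
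\item a nonzero functional $\phi$ on $\Omega[t]_{\le jk}$ that kills all monomials of degree $j$ in $\widetilde Y$.
\end{itemize}
After scaling, $\phi$ is defined over $\mathfrak o$ and reduces to $\phi_0$.

The monomials of degree $h$ in $\widetilde Y$ span a subspace of $\Omega[t]_{\le hk}$ of codimension at most $s/2$. This subspace is isotropic for the bilinear form $\phi(fg)$, which therefore has rank at most $s\le hk$. By Sylvester's theorem on binary forms \cite[\S1.3]{IK}, it follows that $\phi$ kills $\widetilde\Pi\cdot\Omega[t]_{\le jk-s}$ for some nonzero $\widetilde\Pi$ of degree at most $s$.

Scale $\widetilde\Pi$ to be defined over $\mathfrak o$ with nonzero reduction. Since $\phi_0$ kills the multiples of this reduction, it vanishes at every $t_i$ and is a scalar multiple of $\Pi$. So $\widetilde\Pi$ has roots $\tilde t_i\in\mathfrak o$ lifting the $t_i$, and $\phi(f)=\sum\tilde c_if(\tilde t_i)$ with $\tilde c_i$ lifting $c_i$.

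Lift the six generators of $U_0$ to linear combinations of the $\widetilde Y_l$ over $\mathfrak o$. Their values at the $\tilde t_i$ give a lift $\widetilde Z=\{\tilde x_i\}$ of $Z$. It satisfies $\sum\tilde c_i\Theta(\tilde x_i)=0$ for all forms $\Theta$ of degree $j$.

\smallskip
\emph{Step 4: then $\Sigma$ lifts.} Forms of degrees $q$ and $j-q$ have orthogonal images in $\Omega^s$ for the nondegenerate diagonal form with entries $\tilde c_i$. Hence $\HF_{\widetilde Z}(q)+\HF_{\widetilde Z}(j-q)\le s$. Semicontinuity and \eqref{eq:HF} now force
\[
\HF_{\widetilde Z}(q)=\HF_Z(q)=\chi(q)\qquad\text{for }q=e,e+1 .
\]
So the ideal generated by $I(\widetilde Z)_e$ has codimension $\chi(e)$ in degree $e$, and at least $\chi(e+1)$ in degree $e+1$. By the choice of $e$, this is the largest growth that Macaulay's bound allows. By Gotzmann's persistence theorem \cite{Go}, the ideal defines a subscheme of $\P^5_\Omega$ with Hilbert polynomial $\chi$.

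The space $I(\widetilde Z)_e$ specializes to $I(Z)_e=I(\Sigma)_e$. So the flat limit of this subscheme is contained in $\Sigma$, and equals $\Sigma$ because the Hilbert polynomials agree. We obtain a homomorphism from the local ring of the Hilbert scheme at $\Sigma$ to $\mathfrak o$. Since $\ell\ne0$ in $\mathfrak o$, this is a contradiction.
\end{proof}

\end{document}
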